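# Ando–Choi–Effros liftings beyond the bounded approximation property and $L_1$-preduals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ando–Choi–Effros theorem lifts an operator $T:Y\to X/J$, with $Y$ separable and $J$ an $M$-ideal, if $Y$ has the bounded approximation property or $J$ is an isometric $L_1$-predual. Chávez-Domínguez gave a version respecting one subspace. We obtain norm-preserving liftings, respecting chains of subspaces, from isomorphic hypotheses on $J$ and with no approximation property for $Y$. It suffices that $J$ is an $\mathcal L_\infty$-space and $Y^*$ is separable, or that $J$ has the uniform approximation property and $T$ is weakly compact. We characterize, with the exact constant, the domains that lift through all $\mathcal L_\infty$ $M$-ideals. Using a recent example of OpenAI, we also show that the classical $L_1$-predual theorem fails for $\mathcal L_{\infty,1+\varepsilon}$-spaces.

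## 1. Introduction

Spaces are real or complex Banach spaces, and subspaces are closed. AP, BAP and UAP denote the approximation property and its bounded and uniform versions. Throughout, $J$ is an $M$-ideal in $X$, $q:X\to Z=X/J$ is the quotient map, and $P$ is the $M$-projection of $X^{**}$ onto $J^{\perp\perp}=J^{**}$.

### Previous results

Let $Y$ be separable and let $T:Y\to Z$ be an operator. Ando [1] and Choi and Effros [5] proved that $T$ has a lifting $L:Y\to X$ with $\|L\|\le\lambda\|T\|$ if $Y$ has the $\lambda$-BAP, and with $\|L\|=\|T\|$ if $J$ is an $L_1$-predual; see [9, Theorem II.2.1].

Chávez-Domínguez [3, Theorem 5.4] considered a simultaneous $M$-ideal $(J,J')$ in a pair $(X,X')$ and an operator $T$ mapping a subspace $Y'$ into $X'/J'$. His theorem gives a lifting with $L(Y')\subset X'$ if $(Y,Y')$ has the $\lambda$-BAP for pairs of [8], or if $(J,J')$ is a "Lindenstrauss pair". A Banach lattice version is in [4].

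Outside these hypotheses, the positive results I know concern special ideals. The closest is due to Johnson and Oikhberg [11]. If $J$ is a $c_0$-sum of spaces that have the joint UAP and are uniformly complemented in their biduals, then separable subspaces of $J^{**}/J$ lift boundedly.

Some hypothesis is necessary. Let $E_n$ be increasing finite-dimensional subspaces with dense union in a space without the BAP. Then the $M$-ideal $c_0(E_n)$ is uncomplemented in the space $c(E_n)$ of convergent sequences. This construction goes back to Lusky; see [11]. Recently Zhao and Dong [16] constructed a separable $C^*$-algebra in which $K(\ell_2)$ is an uncomplemented ideal.

### Definitions

Call a subspace $X'\subset X$ **compatible** if $P(X')\subset (J\cap X')^{\perp\perp}$. If $(J,J')$ is a simultaneous $M$-ideal in $(X,X')$, then $P(X')\subset J'^{\perp\perp}$ by [3, Remark 3.3]. Hence $J'=J\cap X'$ and $X'$ is compatible.

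Let $I$ be a partially ordered set with a least and a greatest element. A **system** $\mathbf Y=(Y_i)_{i\in I}$ in $Y$ is an increasing family of subspaces whose greatest member is $Y$. It is a **finite chain** if $I=\{1,\dots,m\}$, and we then put $Y_0=0$. The case $m=1$ is a single space and $m=2$ is a pair. We write $S:\mathbf Y\to\mathbf V$ if $S:Y\to V$ is an operator with $SY_i\subset V_i$ for all $i$.

Let $Y_i^-$ be the closed span of the $Y_j$ with $j\not\ge i$. The space of **elementary** operators is
$$\mathcal E(\mathbf Y,\mathbf V)=\operatorname{span}\{f\otimes v:\ i\in I,\ f\in (Y_i^-)^\perp,\ v\in V_i\}.$$
A system has the **AP** if its identity is a limit, uniformly on compact sets, of elementary operators. It has the **$\lambda$-BAP** if these can be taken of norm at most $\lambda$. For finite chains and complete nests, every finite-rank operator leaving the subspaces invariant is elementary (Section 2), so these are the usual notions.

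A finite chain $\mathbf Y$ has the **outer $\lambda$-BAP** if, for every finite $F\subset Y$ and $\varepsilon>0$, there are a space $U$ containing $Y$ isometrically and a finite-rank operator $S:Y\to U$ such that
$$\|S\|\le\lambda+\varepsilon,\qquad \|Sy-y\|\le\varepsilon\quad(y\in F),\qquad \operatorname{dist}(Sy,Y_i)\le\varepsilon\|y\|\quad(y\in Y_i,\ 1\le i\le m).$$

For a system $\mathbf X$ of compatible subspaces, put $J_i=J\cap X_i$ and $Z_i=qX_i$. Let $\mathbf Q$ be the system in $Q=J^{**}/J$ formed by the images $Q_i$ of the spaces $J_i^{**}$.

### Results

**Theorem A.** *Let $\mathbf X$ be a system of compatible subspaces, let $Y$ be separable, and let $T:\mathbf Y\to\mathbf Z$. In each of the following cases there is $L:\mathbf Y\to\mathbf X$ with $qL=T$ and $\|L\|\le\lambda\|T\|$.*

- **(a)** *$\mathbf Y$ has the $\lambda$-BAP.*
- **(b)** *The systems are finite chains, every $J_i$ is an $\mathcal L_\infty$-space, and $\mathbf Y$ has the outer $\lambda$-BAP.*
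- **(c)** *$\lambda=1$, $\mathbf Q$ has the AP, and either $T$ is weakly compact, or $Y$ is a dual space in which every $Y_i^-$ is weak\* closed.*
- **(d)** *$\lambda=1$, the systems are finite chains, $J$ is an $L_1$-predual, and every $J_i$ is an $M$-ideal in $J$.*

The hypotheses in (b) and (c) often hold automatically. Recall that $J_i$ is *locally complemented* in $J$ if the restriction map $J^*\to J_i^*$ has a bounded linear right inverse.

**Proposition 1.**

1. *If $Y^*$ is separable, every finite chain in $Y$ has the outer $1$-BAP.*
2. *For finite chains, $\mathbf Q$ has the AP if $J^{***}$ has the AP and every $J_i$ is locally complemented in $J$.*

The UAP passes to duals [10], so in the setting of [3] we obtain the following.

**Corollary.** *Let $(J,J')$ be a simultaneous $M$-ideal in $(X,X')$, and let $Y'$ be any subspace of a separable space $Y$. An operator $T:(Y,Y')\to(X/J,X'/J')$ has a lifting $L:(Y,Y')\to(X,X')$ with $\|L\|=\|T\|$ if either*

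- *$J$ and $J'$ are $\mathcal L_\infty$-spaces and $Y^*$ is separable, or*
- *$J$ has the UAP, $J'$ is locally complemented in $J$, and $T$ is weakly compact.*

The hypothesis on $\mathbf Y$ in (b) is optimal, including the constant.

**Theorem B.** *For $\lambda\ge1$ and a finite chain $\mathbf Y$ in a separable space, the following are equivalent.*

1. *$\mathbf Y$ has the outer $\lambda$-BAP.*
2. *The conclusion of Theorem A holds for all $J,\mathbf X,T$ for which every $J_i$ is an $\mathcal L_\infty$-space.*
3. *It holds for all $J,\mathbf X,T$ for which every $J_i$ is isomorphic to $c_0$.*

Without a hypothesis on $Y$, even bounded liftings can fail for ideals that are locally almost isometric to $L_1$-preduals.

**Theorem C.** *For every $\mu>1$ there is a separable real Banach space containing an uncomplemented $M$-ideal that is an $\mathcal L_{\infty,\mu}$-space.*

Parts (a) and (d) of Theorem A extend the two parts of [3, Theorem 5.4], to arbitrary systems and to finite chains respectively; see the remark in Section 5. The main advances are (b), (c), and Theorems B and C. To my knowledge these are new even for $m=1$, that is, for the classical lifting problem. Theorem C uses the main theorem of the preprint [15]. Nothing else depends on that preprint.

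## 2. Preliminaries

We use the following standard facts.

**$M$-ideals** [9, Chapter I]. A subspace $J$ is an $M$-ideal if and only if $J^{\perp\perp}$ is an $M$-summand of $X^{**}$. Equivalently, for all $j_1,j_2,j_3\in B_J$, $x\in B_X$ and $\varepsilon>0$ there is $j\in J$ with $\|x+j_k-j\|\le1+\varepsilon$ for $k=1,2,3$. Any two $M$-projections commute, and $M$-projections on dual spaces are weak\* continuous. An $M$-ideal in an $M$-ideal of $X$ is an $M$-ideal in $X$.

**Local reflexivity** [7]. If $\dim E<\infty$, then $\mathcal L(E,X)^{**}=\mathcal L(E,X^{**})$ isometrically, and the weak\* topology is the pointwise weak\* topology.

**Compact convergence** [14, Proposition 1.e.3]. The functionals on $\mathcal L(Y,W)$ that are continuous for uniform convergence on compact sets are those of the form $S\mapsto\sum w_n^*(Sy_n)$ with $\sum\|w_n^*\|\|y_n\|<\infty$.

**$\mathcal L_\infty$-spaces.** A space is $\mathcal L_{\infty,\mu}$ if every finite-dimensional subspace lies in one that is $\mu$-isomorphic to some $\ell_\infty^k$. The zero space is allowed. By Hahn–Banach:

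> **(E)** A finite-rank operator $S$ into an $\mathcal L_{\infty,\mu}$-space extends to any superspace of its domain as a finite-rank operator of norm at most $\mu\|S\|$.

By [13], a space is $\mathcal L_\infty$ (respectively $\mathcal L_1$) exactly when its dual is $\mathcal L_1$ (respectively $\mathcal L_\infty$), and complemented subspaces of $\mathcal L_1$-spaces are $\mathcal L_1$. Since $(J^{**}/J)^*$ is complemented in $J^{***}$, the space $J^{**}/J$ is $\mathcal L_\infty$ whenever $J$ is.

We also need some simple observations.

**Compatible subspaces.** For $x\in X$ we have $\|x-Px\|=\operatorname{dist}(x,J^{\perp\perp})=\|qx\|$. For $x\in X_i$, compatibility therefore gives $\operatorname{dist}(x,J_i)=\|qx\|$. So $Z_i=X_i/J_i$ is closed. Moreover,
$$x\in X,\quad Px\in J_i^{\perp\perp},\quad qx\in Z_i\quad\Longrightarrow\quad x\in X_i.\tag{1}$$
Indeed, write $x=x'+j$ with $x'\in X_i$ and $j\in J$. Then $j=Px-Px'\in J_i^{\perp\perp}\cap X=J_i$.

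If $u\in J_i^{\perp\perp}$ and $j\in J$, then $\operatorname{dist}(j,J_i)\le\|u-j\|$. Hence $\operatorname{dist}(u,J_i)\le2\operatorname{dist}(u,J)$. So $Q_i$ is closed and isomorphic to $J_i^{**}/J_i$.

**Elementary operators.** They respect the systems, and they remain elementary after composition on either side with operators respecting the systems.

Suppose that $I$ is totally ordered and that each $v\in V$ has a least index $i(v)$ with $v\in V_{i(v)}$. This covers finite chains, and complete nests indexed by themselves. Then every finite-rank $S:\mathbf Y\to\mathbf V$ is elementary. To see this, choose a basis $(v_k)$ of $S(Y)$ containing a basis of each of the finitely many spaces $S(Y)\cap V_j$, and write $S=\sum f_k\otimes v_k$. Then $f_k$ vanishes on $Y_j$ for every $j<i(v_k)$.

## 3. A lifting criterion

We approximate $T$ by finite-rank operators whose values may lie slightly outside $Z$, in a larger space built from $J^{**}/J$.

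Fix an isometric embedding $\kappa:Z\to V=\ell_\infty(\Gamma)$, and put
$$\tilde X=J^{\perp\perp}\oplus_\infty V,\qquad \tilde X_i=J_i^{\perp\perp}\oplus_\infty V.$$
The map $e:X\to\tilde X$, $ex=(Px,\kappa qx)$, is an isometry. It takes $J$ onto $J\oplus0$ and $X_i$ into $\tilde X_i$. Let $\tilde q$ be the quotient map of $\tilde X$ onto
$$W=\tilde X/eJ=Q\oplus_\infty V,\qquad\text{and put}\quad W_i=\tilde q\tilde X_i=Q_i\oplus_\infty V.$$
We identify $Z$ isometrically with $eX/eJ\subset W$. Then $Z_i\subset W_i$ and $\tilde q^{-1}(Z)=eX$. For $S:Y\to W$ put
$$d(S)=\sup_{\|y\|\le1}\operatorname{dist}(Sy,Z).$$

The next lemma adapts the bidual gluing step of [1, 5]. The difference is that $eJ$ need not be an $M$-ideal in $\tilde X$.

**Lemma 2.** *Let $A\in\mathcal E(\mathbf Y,\tilde{\mathbf X})$ and $S\in\mathcal E(\mathbf Y,\mathbf W)$. Let $F\subset Y$ be finite and $\varepsilon>0$. There is $B\in\mathcal E(\mathbf Y,\tilde{\mathbf X})$ with $\tilde qB=S$ and*
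$$\|B\|\le\max(\|A\|,\|S\|)+3d(S)+\varepsilon,\qquad \|By-Ay\|\le2\|Sy-\tilde qAy\|+\varepsilon\quad(y\in F).$$

*Proof.* Define a contraction $\rho:\tilde X\to\tilde X^{**}$ by $\rho(u,v)=e^{**}u$, where $u\in J^{\perp\perp}\subset X^{**}$. In general this is not the canonical image of $(u,0)$. The map $\rho$ fixes $eJ$, and it sends $\tilde X_i$ into the weak\* closure of $eJ_i$. The formula
$$\sigma(\tilde q\tilde x)=\tilde x-\rho\tilde x$$
therefore defines an operator $\sigma:W\to\tilde X^{**}$ with $\|\sigma\|\le2$.

For $z=qx\in Z$ we have $\sigma z=e^{**}(x-Px)$. So for $\tilde x=(u,v)$,
$$\|\rho\tilde x+\sigma z\|=\|u+(x-Px)\|=\max(\|u\|,\|z\|).$$
Comparing an arbitrary $w\in W$ with points $z\in Z$ gives
$$\|\rho\tilde x+\sigma w\|\le\max(\|\tilde x\|,\|w\|)+3\operatorname{dist}(w,Z).$$
Put $R=\rho A+\sigma S:Y\to\tilde X^{**}$. Then $R-A=\sigma(S-\tilde qA)$, and so
$$\|R\|\le\max(\|A\|,\|S\|)+3d(S),\qquad \|Ry-Ay\|\le2\|Sy-\tilde qAy\|.\tag{2}$$

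It remains to move $R$ into $\tilde X$. Lift $S$ term by term to $B_0\in\mathcal E(\mathbf Y,\tilde{\mathbf X})$. Write $A-B_0=\sum_{k=1}^r f_k\otimes\tilde x_k$ with $f_k\in(Y_{i_k}^-)^\perp$ and $\tilde x_k\in\tilde X_{i_k}$. Then $R=B_0+\sum f_k\otimes\rho\tilde x_k$. Thus $R$ lies in the pointwise weak\* closure of the convex set
$$\mathcal C=\Big\{B_0+\sum_k f_k\otimes ej_k:\ j_k\in J_{i_k}\Big\},$$
which consists of elementary liftings of $S$.

All these operators factor through one finite-dimensional quotient $E$ of $Y$. Put $D=\mathcal L(E,\tilde X)\oplus_\infty\ell_\infty(F,\tilde X)$ and
$$\Phi(B)=\left(\frac{B}{\|R\|+\varepsilon},\ \Big(\frac{By-Ay}{\|Ry-Ay\|+\varepsilon}\Big)_{y\in F}\right).$$
By local reflexivity, $\Phi(R)$ is a point of $D^{**}$ of norm less than $1$ in the weak\* closure of the convex set $\Phi(\mathcal C)\subset D$. If $\Phi(\mathcal C)$ missed the open unit ball, some norm-one functional would have real part at least $1$ on $\Phi(\mathcal C)$, and hence at $\Phi(R)$. This is impossible. So some $B\in\mathcal C$ has $\|\Phi(B)\|<1$, and (2) finishes the proof. ∎

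**Proposition 3.** *Let $Y$ be separable, $T:\mathbf Y\to\mathbf Z$, and $\lambda>0$. Suppose that for every finite $F\subset Y$ and $\varepsilon>0$ there is $S\in\mathcal E(\mathbf Y,\mathbf W)$ with*
$$\|S\|\le\lambda+\varepsilon,\qquad d(S)\le\varepsilon,\qquad\|Sy-Ty\|\le\varepsilon\quad(y\in F).$$
*Then there is $L:\mathbf Y\to\mathbf X$ with $qL=T$ and $\|L\|\le\lambda$.*

*Proof.* Let $(y_k)$ be dense in $Y$. Starting with $A_0=0$, we construct $A_n\in\mathcal E(\mathbf Y,\tilde{\mathbf X})$ such that $\|A_n\|<\lambda$ and
$$\|\tilde qA_ny_k-Ty_k\|\le2^{-n}\quad(k\le n),\qquad\|A_ny_k-A_{n-1}y_k\|\le7\cdot2^{-n}\quad(k<n).$$

Given $A_{n-1}$, choose $\theta\in(0,1)$ with $\theta\lambda>\|A_{n-1}\|$ and $(1-\theta)\|Ty_k\|<2^{-n}$ for $k\le n$. Take $S$ from the hypothesis for $F=\{y_1,\dots,y_n\}$ and a small $\varepsilon$. Apply Lemma 2 to $A_{n-1}$ and $\theta S$, and call the result $A_n$. If $\varepsilon$ is small enough, then $\|A_n\|\le\theta\lambda+5\varepsilon<\lambda$ and the first displayed estimate holds. For $k<n$ we then get
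$$\|A_ny_k-A_{n-1}y_k\|\le2(2^{-n}+2^{-n+1})+\varepsilon\le7\cdot2^{-n}.$$

The $A_n$ converge pointwise to an operator $A:\mathbf Y\to\tilde{\mathbf X}$ with $\|A\|\le\lambda$ and $\tilde qA=T$. Since $\tilde q^{-1}(Z)=eX$, we have $A=eL$ for an operator $L:Y\to X$ with $qL=T$. If $y\in Y_i$, then $PLy\in J_i^{\perp\perp}$ and $qLy\in Z_i$. By (1), $Ly\in X_i$. ∎

## 4. Proofs of Theorem A(a)–(c) and Proposition 1

In the next two lemmas $\mathbf W$ is an arbitrary system. Their hypotheses on $\mathbf W$ are unchanged by renorming, and this will let us make $d(S)$ small.

**Lemma 4.** *Let $\mathbf Y$ be a finite chain with the outer $\lambda$-BAP, let every $W_i$ be an $\mathcal L_\infty$-space, and let $T:\mathbf Y\to\mathbf W$ be a contraction. For every finite $F\subset Y$ and $\varepsilon>0$ there is $S\in\mathcal E(\mathbf Y,\mathbf W)$ with $\|S\|\le\lambda+\varepsilon$ and $\|Sy-Ty\|\le\varepsilon$ on $F$.*

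*Proof.* Choose $\mu$ so that every $W_i$ is $\mathcal L_{\infty,\mu}$, and embed $W$ isometrically in some $\ell_\infty(\Lambda)$. Take $S_0:Y\to U$ from the definition of the outer BAP, for $F$ and a small $\delta>0$. Extend $T$ to a contraction $\hat T:U\to\ell_\infty(\Lambda)$, and put $R=\hat TS_0$. Then $\|R\|\le\lambda+\delta$, $\|Ry-Ty\|\le\delta$ on $F$, and $\operatorname{dist}(Ry,W_i)\le\delta\|y\|$ on $Y_i$.

Since $R(B_{Y_i})$ is totally bounded, there is a finite-dimensional $G_i\subset W_i$ with $\operatorname{dist}(Ry,G_i)\le2\delta\|y\|$ on $Y_i$. By (E), the inclusion of $G_i$ extends to $p_i:\ell_\infty(\Lambda)\to W_i$ with $\|p_i\|\le\mu$. The finite-rank operators $A_i=p_iR|_{Y_i}:Y_i\to W_i$ satisfy
$$\|A_i-R|_{Y_i}\|\le c\delta,\qquad c=2(1+\mu).$$

Put $B_1=A_1$. Given $B_i:Y_i\to W_i$, use (E) to extend $B_i-A_{i+1}|_{Y_i}$ to a finite-rank operator $D_i:Y_{i+1}\to W_{i+1}$. Put $B_{i+1}=A_{i+1}+D_i$, which extends $B_i$. By induction $\|B_i-R|_{Y_i}\|\le c_i\delta$, where $c_1=c$ and $c_{i+1}=c+\mu(c_i+c)$.

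The operator $S=B_m$ has finite rank and respects the chains, so it is elementary. Also $\|S-R\|\le c_m\delta$, and $c_m$ does not depend on $\delta$. Taking $\delta$ small proves the lemma. ∎

The next proof follows Grothendieck's proof that a separable dual with the AP has the metric approximation property.

**Lemma 5.** *Let $Y=(Y_*)^*$ be separable, with every $Y_i^-$ weak\* closed, and let $\mathbf W$ have the AP. Every contraction $T:\mathbf Y\to\mathbf W$ lies in the pointwise closure of the unit ball of $\mathcal E_0=\mathcal E(\mathbf Y,\mathbf W)\cap(Y_*\otimes W)$.*

*Proof.* Otherwise there is a functional $\varphi(S)=\sum_{k=1}^ru_k^*(Sx_k)$ with $|\varphi(S)|\le\|S\|$ on $\mathcal E_0$ and $|\varphi(T)|>1$.

The map $S\mapsto[(y,w^*)\mapsto w^*(Sy)]$ embeds $\mathcal E_0$ isometrically in $C(B_Y\times B_{W^*})$, where both balls carry the weak\* topology. So $\varphi|_{\mathcal E_0}$ is represented by a measure $\nu$ with $\|\nu\|\le1$. Since $Y$ is separable, the first coordinate map is Bochner integrable. It belongs to the unit ball of $L_1(|\nu|;Y)=L_1(|\nu|)\hat\otimes Y$. Write it as $\sum g_ny_n$ with $\sum\|g_n\|_1\|y_n\|<|\varphi(T)|$. Define
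$$w_n^*(w)=\int g_n\,w^*(w)\,d\nu,\qquad\psi(S)=\sum_nw_n^*(Sy_n)\quad(S\in\mathcal L(Y,W)).$$
Then $\psi=\varphi$ on $\mathcal E_0$, and $|\psi(T)|<|\varphi(T)|$.

Fix $w\in W_i$. Both $\varphi(f\otimes w)$ and $\psi(f\otimes w)$ are $\sigma(Y^*,Y)$-continuous in $f$. They agree for $f\in Y_*\cap(Y_i^-)^\perp$. This set is $\sigma(Y^*,Y)$-dense in $(Y_i^-)^\perp$, because $Y_i^-$ is weak\* closed. Hence $\varphi=\psi$ on all of $\mathcal E(\mathbf Y,\mathbf W)$.

Since $\mathbf W$ has the AP, $T$ is a limit of elementary operators uniformly on compact sets. Thus $\varphi(T)=\psi(T)$, a contradiction. ∎

**Proof of Theorem A(a)–(c).** Assume $\|T\|=1$, and let $\mathbf W$ be the system of Section 3.

For (a), apply Proposition 3 with $S=TR$, where $R\in\mathcal E(\mathbf Y,\mathbf Y)$ approximates the identity and $\|R\|\le\lambda$. Here $d(S)=0$.

For (b) and (c), give $W$ the equivalent norm
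$$\|w\|_t=\max\big(\|w\|,\ t\operatorname{dist}(w,Z)\big),\qquad t\ge1.$$
The operator $T$ is still a contraction into $(W,\|\cdot\|_t)$. An operator $S$ of norm at most $\lambda+\varepsilon$ into this space satisfies $\|S\|\le\lambda+\varepsilon$ and $d(S)\le(\lambda+\varepsilon)/t$ in the original norm. By Proposition 3, it suffices that Lemma 4 or Lemma 5 applies for every $t$.

In case (b), each $W_i\cong(J_i^{**}/J_i)\oplus\ell_\infty(\Gamma)$ is an $\mathcal L_\infty$-space, so Lemma 4 applies.

In case (c), $\mathbf W$ has the AP. Indeed, $\mathbf Q$ and $V$ have the AP, and every finite-rank operator $W\to0\oplus V$ is elementary, using the least index of $I$. So Lemma 5 applies when $Y$ is a dual space as in the statement.

If $T$ is weakly compact, it factors as $T=BA$ through a reflexive space $G$ [6]. Replacing $G$ by $\overline{A(Y)}$ makes it separable. Renorm $G$ by $\max(\|Bg\|,\|g\|/\|A\|)$, so that $A$ and $B$ become contractions. Put $G_i=B^{-1}(Z_i)$. All subspaces of $G$ are weak\* closed, so the case just proved gives a contractive lifting $L':\mathbf G\to\mathbf X$ of $B$. Take $L=L'A$. ∎

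**Proof of Proposition 1(1).** The idea comes from Kalton's proof that spaces with separable dual are approximable [12]. The outer BAP is a linear form of his property.

Zippin [17] proved that a space with separable dual embeds in a space $U$ with a shrinking basis. The complex case follows by complexification. Renorm $U$ so that it contains $Y$ isometrically. Then $U^*$ is separable and has the AP. Lemma 5, applied to the identity of $U^*$ with $m=1$, gives finite-rank contractions $R_n$ on $U$ with $R_n^*f\to f$ in norm for every $f\in U^*$.

Let $\Omega$ be the disjoint union of the weak\* compact sets $B_{Y_i^{\perp\perp}}\times B_{Y_i^\perp}\subset U^{**}\times U^*$, for $1\le i\le m$. The functions $h_n(\xi,f)=\xi(R_n^*f)$ are continuous on $\Omega$, since $R_n$ has finite rank. They are bounded by $1$ and converge pointwise to $\xi(f)=0$. By dominated convergence, $h_n\to0$ weakly in $C(\Omega)$. Also $R_ny-y\to0$ weakly for each $y$.

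Given a finite $F\subset Y$ and $\varepsilon>0$, apply Mazur's theorem in $C(\Omega)\oplus_\infty\ell_\infty(F,U)$. It gives a convex combination $R$ of the $R_n$ such that $\|Ry-y\|\le\varepsilon$ on $F$, and $|f(Ry)|\le\varepsilon$ whenever $y\in B_{Y_i}$ and $f\in B_{Y_i^\perp}$. Take $S=R|_Y$. ∎

**Proof of Proposition 1(2).** Let $\Pi$ and $\Pi_i$ be the canonical projections of $J^{***}$ onto $J^*$ and of $J_i^{***}$ onto $J_i^*$. Then $Q^*=\ker\Pi$ has the AP, and $Q_i^*\cong\ker\Pi_i$.

Let $r:J^*\to J_i^*$ be the restriction map and $s$ a right inverse. The restriction map $Q^*\to Q_i^*$ is given by $r^{**}$. Since $r^{**}\Pi=\Pi_ir^{**}$, it has the right inverse $(1-\Pi)s^{**}|_{\ker\Pi_i}$. So each $Q_i^\perp$ is complemented in $Q^*$. Write $Q_{i-1}^\perp=C_i\oplus Q_i^\perp$. Then $Q^*=C_1\oplus\dots\oplus C_m$, with coordinate projections $\pi_i$.

Suppose $\varphi(S)=\sum f_n(Sw_n)$, with $\sum\|f_n\|\|w_n\|<\infty$, vanishes on $\mathcal E(\mathbf Q,\mathbf Q)$. This says that the nuclear operator $Nf=\sum f(w_n)f_n$ on $Q^*$ maps $Q_{i-1}^\perp$ into $Q_i^\perp$. Hence $\pi_iN\pi_i=0$. The trace is well defined because $Q^*$ has the AP, and
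$$\varphi(\mathrm{Id})=\operatorname{tr}N=\sum_i\operatorname{tr}(\pi_iN\pi_i)=0.$$
By Hahn–Banach, $\mathbf Q$ has the AP. ∎

## 5. Proof of Theorem A(d)

Assume $\|T\|=1$. Starting from $T_m=T$, we construct contractions $T_i:Y\to X/J_i$ for $i=m-1,\dots,0$. Each will lift the previous one, and the coset $T_iy$ will meet $X_k$ whenever $y\in Y_k$. Then $L=T_0$ is the required lifting.

Suppose $T_i$ is given. The space $J_i$ is an $M$-ideal in $X$, and its $M$-projection $P_i$ satisfies $P_i=P_iP$. Compatibility and weak\* continuity give $P_i(X_{i-1}^{\perp\perp})=J_{i-1}^{\perp\perp}$. Thus
$$X^{**}=J_i^{\perp\perp}\oplus_\infty N,\qquad X_{i-1}^{\perp\perp}=J_{i-1}^{\perp\perp}\oplus_\infty N',\qquad N'\subset N.$$
Taking the quotient shows that $J_i/J_{i-1}$ embeds isometrically as an $M$-ideal in $X/X_{i-1}$. It is an $L_1$-predual, since its dual is isometric to an $L$-summand of $J^*$. Computing distances in $X^{**}$ also gives
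$$\operatorname{dist}(x,J_{i-1})=\max\big(\operatorname{dist}(x,J_i),\operatorname{dist}(x,X_{i-1})\big)\qquad(x\in X).\tag{3}$$

The operator $T_i$ induces a contraction $Y/Y_{i-1}\to X/(J_i+X_{i-1})$. The classical Ando–Choi–Effros theorem lifts it to a contraction into $X/X_{i-1}$. Regard this lifting as an operator $\Lambda:Y\to X/X_{i-1}$ vanishing on $Y_{i-1}$.

The cosets $T_iy$ and $\Lambda y$ agree modulo $J_i+X_{i-1}$. So they intersect in a coset of $J_i\cap X_{i-1}=J_{i-1}$, which we call $T_{i-1}y$. The map $T_{i-1}$ is linear, lifts $T_i$, and is a contraction by (3).

Let $y\in Y_k$ and choose $x\in X_k\cap T_iy$. If $k\ge i$, the whole coset $T_iy$ lies in $X_k$. If $k<i$, then $x\in X_{i-1}=\Lambda y$, so $x\in T_{i-1}y$. In both cases $T_{i-1}y$ meets $X_k$. ∎

**Remark.** Lindenstrauss pairs are defined in [3, Definition 5.1] by norm-preserving extension of maps into $(J^{**},J'^{**})$ from $(F_1,F_2)$ to $(E_1,E_2)$. The side condition printed there appears to be a misprint for $F_2=F_1\cap E_2$. Read this way, the definition forces $J'=J$: take $F_1$ and $E_2$ to be two lines in a plane at a small angle. The examples intended in [3, Proposition 5.2] are $M$-ideals in $L_1$-preduals. Part (d) covers both the definition so read and those examples.

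## 6. Proof of Theorem B

The implication (1)⇒(2) is Theorem A(b), and (2)⇒(3) is trivial. Assume (3).

Let $C=C(\{0,1\}^{\mathbb N})$, and let $C_n\cong\ell_\infty^{2^n}$ consist of the functions of the first $n$ coordinates. Choose isometric embeddings $u_k:Y/Y_{k-1}\to C$. Embed $Y$ isometrically in $U=\ell_\infty^m(C)$ by $y\mapsto(u_k(y+Y_{k-1}))_{k\le m}$. Let $U_i$ consist of the vectors supported on the first $i$ coordinates. Then $Y_i\subset U_i$, and
$$\operatorname{dist}(u,Y_i)\le2\operatorname{dist}(u,Y)\qquad(u\in U_i).\tag{4}$$
Indeed, for $i<m$ and $y\in Y$, coordinate $i+1$ shows that $\operatorname{dist}(y,Y_i)\le\|u-y\|$.

Fix $t\ge1$ and put $\|u\|_t=\max(\|u\|,t\operatorname{dist}(u,Y))$. Let $X$ be the space of convergent sequences $(g_n)$ with $g_n\in(C_n)^m$, normed by $\sup_n\|g_n\|_t$. Let $J$ consist of the null sequences, and $X_i$ of the sequences lying in $U_i$.

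This is the standard example [3, Corollary 3.7]. The space $J$ is an $M$-ideal, and $Px$ is the weak\* limit of the truncations of $x$, so each $X_i$ is compatible. The limit map identifies $Z$ with $(U,\|\cdot\|_t)$ and $Z_i$ with $U_i$. Every $J_i$ is isomorphic to $c_0$.

By assumption, the isometric inclusion $\mathbf Y\to\mathbf Z$ has a lifting of norm at most $\lambda$ respecting the chains. Its coordinates are finite-rank operators $S_n:\mathbf Y\to\mathbf U$ with $S_ny\to y$ and $\|S_ny\|_t\le\lambda\|y\|$. By (4), $\operatorname{dist}(S_ny,Y_i)\le2\lambda\|y\|/t$ on $Y_i$, in the original norm. Since $t$ is arbitrary, $\mathbf Y$ has the outer $\lambda$-BAP. ∎

## 7. Proof of Theorem C

**Proposition 6.** *Let $Y$ be separable and $\mu>1$. There are a separable space $X$ and an $M$-ideal $J\subset X$ such that $J$ is $\mathcal L_{\infty,\mu}$, $X/J=c_0(Y)$ isometrically, and the following holds: if $q$ has a bounded linear right inverse $L$, then $Y$ has the outer $\|L\|$-BAP.*

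*Proof.* We interleave the construction of $c(E_n)$ with the Bourgain–Pisier construction [2]. Fix $t>1$ with $t^2<\mu$. Put $Z=c_0(Y)$, and choose increasing finite-dimensional subspaces $E_n$ with dense union in $Z$.

*Step 1: the space.* Put $K_1=0$. Given a finite-dimensional $K_n$, put $A_n=K_n\oplus_\infty E_n$. Choose a finite-dimensional space $(G_n,\|\cdot\|')$ that contains $A_n$ isometrically and is $t$-isomorphic to some $\ell_\infty^k$. A suitable subspace of $C(B_{A_n^*})$ will do. Let $K_{n+1}$ be $G_n$ with the norm
$$\|g\|=\inf_{a\in A_n}\big(\|a\|'+t\|g-a\|'\big).\tag{5}$$
Then $\|g\|'\le\|g\|\le t\|g\|'$, and the inclusion $\alpha_n:A_n\to K_{n+1}$ is an isometry. Embed $A_n$ isometrically in $A_{n+1}$ by
$$(u,z)\mapsto(\alpha_n(u,z),z).$$

Let $X$ be the completion of $\bigcup A_n$, and let $J$ be the closure of the increasing union of the spaces $K_n\oplus0$. Each $K_n$ is $t^2$-isomorphic to some $\ell_\infty^k$. By the usual small perturbation argument, $J$ is $\mathcal L_{\infty,\mu}$.

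The maps $(u,z)\mapsto z$ define a contraction $q:X\to Z$ with dense range and $\|qx\|=\operatorname{dist}(x,J)$. So $X/J=Z$. If $x=(u,z)\in B_{A_n}$, then $\|x+j-(u,0)\|\le1$ for every $j$ in the unit ball of $K_n\oplus0$. By density and the three-ball criterion, $J$ is an $M$-ideal.

*Step 2: a subspace of convergent sequences.* Put $H_1=A_1$ and $H_{n+1}=\alpha_n(H_n)\oplus_\infty E_{n+1}\subset A_{n+1}$. Then $H_n=E_1\oplus_\infty\dots\oplus_\infty E_n$ isometrically, and the inclusion $H_n\subset H_{n+1}$ repeats the last coordinate. On $H=\overline{\bigcup H_n}$ we therefore have contractive coordinate maps $r_n:H\to E_n$ with $r_nh\to qh$ for all $h\in H$.

Put $D=X/H$ and $D_n=A_n/H_n$. Since $D_{n+1}=K_{n+1}/\alpha_n(H_n)$, the natural map $D_n\to D_{n+1}$ is an isometry. So $D$ is the closure of the increasing union of the $D_n$. Let $\|\cdot\|'$ also denote the quotient norm that $D_{n+1}$ receives from $G_n$. It agrees with $\|\cdot\|$ on $D_n$, and (5) gives
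$$\|c\|=\inf_{b\in D_n}\big(\|b\|+t\|c-b\|'\big)\qquad(c\in D_{n+1}).\tag{6}$$

*Step 3: a lower estimate in $D$.* Put $\theta=1-1/t$. We claim that if $b\in D$, and $(c_k)$ is weakly null in $D$ with $\|c_k\|\ge\delta$, then
$$\liminf_k\|b+c_k\|\ge\|b\|+\theta\delta/2.\tag{7}$$

By density, assume $b\in D_n$. Choose $f\in B_{D_n^*}$ with $f(b)=\|b\|$. Extend $f$ successively to each $D_{l+1}$, $l\ge n$, so that $|f|\le\|\cdot\|'\le\|\cdot\|$ there, and then to $D$ by continuity. Consider the seminorm
$$N(c)=|f(c)|+\theta\operatorname{dist}(c,D_n).$$
We have $N\le\|\cdot\|$ on $D_n$. On $D_{l+1}$ we have $N\le(1+\theta t)\|\cdot\|'=t\|\cdot\|'$. By (6) and induction, $N\le\|\cdot\|$ on every $D_l$, hence on $D$. Therefore
$$\liminf_k\|b+c_k\|\ge\|b\|+\theta\beta,\qquad\beta=\liminf_k\operatorname{dist}(c_k,D_n).$$
Since $\dim D_n<\infty$, there is $b'\in D_n$ with $\|c_k-b'\|\to\beta$ along a subsequence. Weak lower semicontinuity gives $\|b'\|\le\beta$, so $\delta\le2\beta$. This proves (7).

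*Step 4: consequences of a lifting.* Suppose $qL=\mathrm{Id}_Z$. Let $\iota_k:Y\to Z$ and $p_k:Z\to Y$ be the coordinate maps, and let $\pi:X\to D$ be the quotient map.

We first show that $\|\pi L\iota_k\|\to0$. Otherwise, along a subsequence there are $y_k\in B_Y$ such that the vectors $c_k=\pi L\iota_ky_k$ have norms bounded below. They are weakly null, and all their finite sums have norm at most $\|L\|$. Repeated use of (7) produces finite sums of arbitrarily large norm, a contradiction.

Given $\varepsilon>0$, fix $k$ with $\|\pi L\iota_k\|<\varepsilon$. Embed $Y$ isometrically in $\ell_\infty$. By (E), extend $p_kr_n:H\to\ell_\infty$ to a finite-rank operator $R_n:X\to\ell_\infty$ with $\|R_n\|\le1+\varepsilon$. Put $S_n=R_nL\iota_k$, so that $\|S_n\|\le(1+\varepsilon)\|L\|$.

For $y\in B_Y$, choose $h\in H$ with $\|L\iota_ky-h\|\le\varepsilon$. Then
$$\|S_ny-p_kr_nh\|\le(1+\varepsilon)\varepsilon,\qquad p_kr_nh\in Y,\qquad p_kr_nh\to p_kqh,\qquad\|p_kqh-y\|\le\varepsilon.$$
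Hence $\operatorname{dist}(S_ny,Y)\le(1+\varepsilon)\varepsilon$ for all $n$, and $\limsup_n\|S_ny-y\|\le(2+\varepsilon)\varepsilon$. Since $\varepsilon$ is arbitrary, $Y$ has the outer $\|L\|$-BAP. ∎

It remains to find a separable space without the outer BAP. We use the following result.

> **Theorem** (OpenAI [15, Theorem 1.1]). There is a countable pointed metric space $(M,d,o)$, with $d(x,y)\ge1$ for $x\ne y$, whose real Lipschitz-free space $\mathcal F(M)$ fails the BAP.

**Lemma 7.** *For this $M$, the space $Y=\mathcal F(M)$ fails the outer $\lambda$-BAP for every $\lambda$.*

*Proof.* We adapt Kalton's discretization argument [12]. Suppose $Y$ has the outer $\lambda$-BAP. Let $M_0\subset M$ be finite and contained in the ball of radius $r\ge1$ about $o$. Put
$$g(x)=\min\{1,\max\{0,2-d(x,o)/r\}\}\,\delta_x.$$
Then $g$ is $3$-Lipschitz, $\|g(x)\|\le2r$, and $g(x)=\delta_x$ on $M_0$.

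Take $S$ from the definition of the outer BAP, for $\{\delta_x:x\in M_0\}$ and a small $\varepsilon$. The set $Sg(M)$ is totally bounded and lies within distance $2r\varepsilon$ of $Y$. So there is a map $h:M\to Y$ with finite range such that $h(o)=0$ and $\|h(x)-Sg(x)\|\le3r\varepsilon$ for all $x$. Since $M$ is $1$-separated,
$$\operatorname{Lip}(h)\le3(\lambda+\varepsilon)+6r\varepsilon\le3\lambda+1$$
for small $\varepsilon$.

The linearization of $h$ is a finite-rank operator on $Y$ of norm at most $3\lambda+1$. It moves each $\delta_x$, $x\in M_0$, by at most $(3r+1)\varepsilon$. The $\delta_x$ span a dense subspace, so $Y$ has the BAP, a contradiction. ∎

Apply Proposition 6 to $Y=\mathcal F(M)$. By Lemma 7, $q$ has no bounded linear right inverse, so $J$ is uncomplemented in $X$. This proves Theorem C. ∎
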